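\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Cheap Learning Before Buying:\\ When Is Every Equilibrium Efficient?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer privately acquires costly information about competing products before she sees their prices. With two firms and a log-concave prior, \emph{every} equilibrium becomes \emph{ex post} efficient as the cost of information vanishes. With more firms and i.i.d.\ log-concave values, every symmetric equilibrium does. For duopoly with binary values there is an exact threshold: on one side every equilibrium becomes efficient, and on the other none does. These results need no functional form for the cost. They fail for general priors and, with three or more firms, for asymmetric equilibria.
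\end{abstract}

\section{Introduction}

A homeowner reads reviews of several contractors before she asks any of them for a quote. The contractors do not know what she has read, but they know that she has been reading, and they price accordingly. Reviews are now nearly free. Does she end up with the contractor who suits her best?

With one seller, nearly free information does not deliver efficiency. \citet{rrs} (RRS) prove that as its cost vanishes, all equilibria approach the worst equilibrium of the game with free information. \citet{aw} (AW) show that a second seller can help. Suppose that each product is worth $0$ or $1$, and let $\omega$ be the probability that a given product is the only good one. For $\omega\le 2/5$ and a class of additively separable costs, AW construct a family of equilibria whose limit is efficient (their Theorem 5.4 and Corollary 5.5).

The two results are not yet comparable. RRS treat continuous priors and all equilibria. AW treat one family of equilibria under binary priors, and leave cheap information with a continuous prior as an open problem. This paper closes that gap with three results.

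\medskip
\noindent\textbf{1. Log-concave values:} If the difference between two firms' values has a log-concave density, every equilibrium, symmetric or not, becomes efficient as information costs vanish. With any number of firms and i.i.d.\ log-concave values, every symmetric equilibrium does. In the limit all firms charge one common price (Theorem \ref{thm:lc}).

\medskip
\noindent\textbf{2. An exact threshold for binary values:} Let $\omega^*\approx 0.4056$ solve $\omega^3=(1-2\omega)(1-\omega)^2$. In the binary duopoly, every equilibrium becomes efficient if $\omega\le\omega^*$, and none does if $\omega>\omega^*$ (Theorem \ref{thm:bin}).

\medskip
\noindent\textbf{3. No unconditional version:} One might hope for efficiency under every prior, with any number of firms, in every equilibrium. This is false for two separate reasons. Some priors with positive densities admit no efficient limit (Proposition \ref{prop:density}). With three or more firms, every i.i.d.\ log-concave prior admits a cost under which an asymmetric equilibrium stays inefficient (Proposition \ref{prop:three}).

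\medskip
Throughout, the cost of information need only be convex, symmetric and mildly regular, and prices are subject to a cap that can be arbitrarily high. We also prove that equilibria exist.

We describe the model in \S\ref{sec:model} and reduce the problem to the free-learning game in \S\ref{sec:free}. We solve for that game's prices in \S\ref{sec:pricing} and state the main theorems in \S\ref{sec:cheap}. The assumptions and the counterexamples are the subject of \S\ref{sec:discussion}.

\subsection{Related Work}

AW is the closest paper, and the model is theirs with more general priors, costs and numbers of firms. The number $\omega^*$ already appears in their Appendix A.6, as a sufficient condition for one price distribution to be an equilibrium of a pricing game. We show that it separates efficiency from inefficiency across all equilibria of the full game. From RRS we take the plan of passing to the free-learning game, and the observation that a free signal must match the prior at the prices actually charged. \citet{bgl} characterize the symmetric equilibrium of a duopoly with costly learning in which exactly one product fits, the boundary case $\omega=1/2$. Their pricing stage, like that of AW, is related to \citet{mo}.

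\citet{az} let a designer choose the consumer's signal, focusing on signals that induce pure-strategy pricing. We borrow their method of bounding demand by a unit-elastic curve, and our upper bound on the limit price comes from their argument. In our setting pure pricing has to be proved: firms may randomize, and the consumer's signal need not inherit log-concavity from the prior.

The properties of full-information demand that we use are standard \citep{ps,cn,quint}. Our treatment of ties follows the idea of endogenous sharing rules in \citet{sz}.

\section{Model}\label{sec:model}

There are $n\ge2$ firms with zero costs and one consumer, who buys exactly one product. Her values $Z=(Z_1,\dots,Z_n)$ have an exchangeable prior $\mu$ with finite mean. A signal matters to her through the law $F$ of the posterior mean $x=\E[Z\mid\text{signal}]$. The set $\cF$ of such laws is convex, weakly compact and uniformly integrable. Acquiring $F$ costs $\kappa C(F)$, where $\kappa>0$.

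\begin{tcolorbox}[colback=white]
\textbf{Admissible Costs:} $C\colon\cF\to[0,\infty]$ is convex, lower semicontinuous, unchanged when the firms are relabeled, and finite on a dense subset of $\cF$.
\end{tcolorbox}

AW's costs $C(F)=\int c\,dF$ are admissible, with $c$ extended to the boundary of the square by its limits. Indeed, shrinking all posteriors slightly toward the prior mean makes the cost finite.

Play unfolds in three steps.
\begin{enumerate}[label=(\roman*),noitemsep]
\item \textbf{Learning:} The consumer chooses $F$ and sees $x$. The firms see neither.
\item \textbf{Pricing:} Each firm $i$ independently draws a price $p_i$ from a distribution $G_i$ on $[0,\bar p]$, where $0<\bar p<\infty$. We write $S_i$ for the support of $G_i$.
\item \textbf{Purchase:} The consumer buys from a firm in $A=\arg\max_i(x_i-p_i)$.
\end{enumerate}
An equilibrium consists of $F$, $G=(G_1,\dots,G_n)$ and a tie-breaking rule such that no player gains by deviating. It is \textbf{symmetric} if $G_1=\dots=G_n$. Its \textbf{loss} is $\E\max_iZ_i$ minus the expected value of the product bought. It is \textbf{efficient} if the loss is zero, that is, if the consumer almost surely buys a best product.

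\section{The Free-Learning Benchmark}\label{sec:free}

The consumer's gross payoff is $U(F,G)=\E\,\Psi_F(p)$, where
\[\Psi_F(p)=\int\max_i(x_i-p_i)\,dF(x).\]
The function $\Psi_F(p)$ is continuous in $(F,p)$, convex in $p$, and at most $\Psi_\mu(p)$. Suppose firm $i$ charges $s$ and its rivals charge $q$. Let $d_i^F(s;q)$ be the probability that $i\in A$, and let $D_i^F(s)=\E\,d_i^F(s;q)$. These demands count ties as sales. The envelope formula reads
\begin{equation}\label{eq:env}
\Psi_F(s,q)-\Psi_F(s',q)=\int_s^{s'}d_i^F(t;q)\,dt .
\end{equation}
A \textbf{free-learning equilibrium} is an equilibrium of the game in which the consumer maximizes $U$ alone. We refer to this game as $\kappa=0$.

\begin{lemma}\label{lem:char}
For $\kappa\ge0$, the pair $(F,G)$ is part of an equilibrium with profits $(\pi_i)$ if and only if $F$ is optimal against $G$ and
\begin{align}
sD_i^F(s)&\le\pi_i\quad\text{for all $i$ and all }s\in[0,\bar p],\label{eq:F1}\\
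\textstyle\sum_i\pi_i&\le\E\max_{i\in A}p_i.\label{eq:F2}
\end{align}
In that case \eqref{eq:F1} holds with equality on $S_i$, and almost surely at most one firm in $A$ has a positive price.
\end{lemma}

\begin{proposition}\label{prop:limit}
A symmetric equilibrium exists for every $\kappa>0$. If $\kappa_k\downarrow0$, every sequence of equilibria at $\kappa_k$ has a subsequence that converges weakly to a free-learning equilibrium. Profits and losses converge along that subsequence.
\end{proposition}

See \S\ref{pf:char} and \S\ref{pf:limit} for the proofs. In a free-learning equilibrium the consumer must do as well as she would with full information. By continuity,
\begin{equation}\label{eq:contact}
\Psi_F=\Psi_\mu\quad\text{on }S_1\times\dots\times S_n .
\end{equation}
In particular, the equilibrium is efficient if all firms charge the same deterministic price. Condition \eqref{eq:contact} still leaves much freedom in the demand that a firm meets after a deviation. The main work is to rule out harmful price dispersion despite that freedom.

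\section{Pricing When Learning Is Free}\label{sec:pricing}

\subsection{Log-Concave Values}

Call the prior \textbf{log-concave} if either
\begin{itemize}[noitemsep]
\item $n=2$ and $Z_1-Z_2$ has a log-concave density, or
\item $n\ge3$ and the $Z_i$ are i.i.d.\ with a log-concave density.
\end{itemize}
The first case includes every exchangeable pair with a log-concave joint density. Let $\varphi$ be the density of $Z_1-\max_{j>1}Z_j$, and set
\[p_L=\frac1{n\varphi(0)},\qquad p_H=\frac{\E\max_iZ_i-\E Z_1}{1-(1+\log n)/n}.\]
Here $p_L$ is the usual full-information price. In the next two lemmas we choose units so that $p_L=1$, and for $\Delta>0$ we define
\[N(\Delta)=\frac{\Delta(1-e^{-\Delta})}{\Delta-1+e^{-\Delta}} .\]
Both lemmas concern a free-learning equilibrium under a log-concave prior.

\begin{lemma}\label{lem:bottom}
Suppose $a\in S_i$ is the lowest price in any firm's support. Then $\pi_i>0$, and $a\ge1$ if $a<\bar p$. Moreover, $a\ge N(b-a)$ for every $b\in S_i$ with $b>a$.
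\end{lemma}

\begin{lemma}\label{lem:top}
Suppose $b\in S_i$ is the highest price in any firm's support and $\pi_i>0$. Then $a<N(b-a)$ for every $a\in S_i$ with $a<b$.
\end{lemma}

The proofs occupy \S\ref{pf:bottom} and \S\ref{pf:top}. The first lemma comes from a small price increase at the bottom of the support. By \eqref{eq:contact}, such an increase drives away no more customers on average than it would under full information, so the bottom price must be high.

The second comes from a deviation to a price drawn uniformly from $[a,b]$. For each realization of the rivals' prices, \eqref{eq:contact} fixes both the mass and the mean position of the consumers who would switch somewhere in $[a,b]$. However the signal arranges those consumers, the deviation pays unless $a$ is low. The two bounds are incompatible, which leads to the following result (\S\ref{pf:lcfree}).

\begin{proposition}\label{prop:lcfree}
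Let the prior be log-concave. Take any free-learning equilibrium if $n=2$, or any symmetric one if $n\ge3$. Then all firms charge the same deterministic price $p^*$, and $\min\{p_L,\bar p\}\le p^*\le p_H$.
\end{proposition}

\subsection{Binary Values}

Now let $n=2$ and $Z\in\{0,1\}^2$, with $\omega=\Prob(Z=(1,0))\in(0,\frac12)$. Put $\gamma=1-2\omega$ and assume $\bar p\ge3+1/\omega$. The function $(1-2\omega)(1-\omega)^2-\omega^3$ is strictly decreasing on $(0,\frac12)$, and its root $\omega^*$ satisfies
\[\log\tfrac32<0.4055<\omega^*<0.4056 .\]

\begin{proposition}\label{prop:binfree}
In every free-learning equilibrium, one of the following holds.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Both firms charge the same deterministic price, which is at most $2$, and $\omega\le\log\frac32$.
\item The consumer learns $Z_1-Z_2$ exactly and both price distributions are atomless. If $\omega\le\omega^*$, both supports lie in $[\omega/\gamma,\ \omega/\gamma+1]$. If $\omega>\omega^*$, each support has diameter greater than $1$.
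\end{enumerate}
Consequently, all free-learning equilibria are efficient if $\omega\le\omega^*$, and none is if $\omega>\omega^*$.
\end{proposition}

We prove this in \S\ref{pf:binfree}. The interval in (ii) is the support of the limit price distribution in AW. Prices in it never differ by enough to overturn a strict preference.

\section{Cheap Information}\label{sec:cheap}

Fix an admissible cost $C$ and a sequence $\kappa_k\downarrow0$. Equilibria exist at each $\kappa_k$ by Proposition \ref{prop:limit}.

\begin{theorem}\label{thm:lc}
Let the prior be log-concave. Choose any equilibrium at each $\kappa_k$, symmetric if $n\ge3$. Then the loss converges to zero. Every limit point of the price distributions is a point mass, common to all firms, at a price in $[\min\{p_L,\bar p\},\,p_H]$.
\end{theorem}

\begin{theorem}\label{thm:bin}
Let $n=2$, let values be binary with $0<\omega<\frac12$, and let $\bar p\ge3+1/\omega$. Choose any equilibrium at each $\kappa_k$. If $\omega\le\omega^*$, the loss converges to zero. If $\omega>\omega^*$, its limit inferior is strictly positive.
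\end{theorem}

\begin{proof}[Proof of both theorems]
By Proposition \ref{prop:limit}, every subsequence has a further subsequence that converges, together with its loss, to a free-learning equilibrium. Limits of symmetric equilibria are symmetric. Apply Proposition \ref{prop:lcfree} or Proposition \ref{prop:binfree} to the limit.
\end{proof}

Since the equilibria were chosen arbitrarily, the conclusions hold uniformly over them. With log-concave values and $\bar p\ge p_L$, the consumer buys the right product in the limit, but she pays at least the full-information price.

\section{Discussion and Extensions}\label{sec:discussion}

\noindent\textbf{The Price Cap:} With full market coverage and unbounded prices, even homogeneous Bertrand competition has mixed equilibria with positive profits \citep{bm}. The cap excludes equilibria of that kind.

A high cap is eventually slack in our efficiency results. Suppose values lie in $[0,1]$ and $\bar p$ exceeds every limit price by at least $3$. The probability that a rival charges $\bar p-2$ or more then vanishes, and so does the profit from any price of at least $\bar p-1$. Equilibrium profits have positive limits. Hence, for small $\kappa$, all supports lie below $\bar p-1$, and a price above $\bar p$ would never sell. These equilibria are therefore also equilibria of the uncapped game. In particular, AW's existence of an efficient limit extends to all $\omega\le\omega^*$, to all log-concave priors on $[0,1]^n$, and to all admissible costs.

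\smallskip
\noindent\textbf{The Cost Function:} The convergence argument uses only that the consumer's gross payoff approaches her full-information payoff. Convexity, semicontinuity and symmetry of $C$ serve only to prove existence.

\smallskip
\noindent\textbf{What Is Not Determined:} Theorem \ref{thm:lc} gives no rate of convergence. It also does not say which price in the interval a given cost selects.

\subsection{Priors That Are Not Log-Concave}

A positive density is not enough for efficiency, even along one family of equilibria.

\begin{proposition}\label{prop:density}
Let $n=2$ and $\bar p\ge3$. Suppose $\mu$ has a positive density on $[0,1]^2$ and $\E|Z_1-Z_2|>2\log\frac32$. For every admissible cost, the loss of every equilibrium is bounded away from zero as $\kappa\downarrow0$.
\end{proposition}

Any exchangeable positive density that is concentrated enough near $(1,0)$ and $(0,1)$ qualifies. The short proof is in \S\ref{pf:density}.

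\subsection{Asymmetric Equilibria With Three or More Firms}

In a duopoly both firms compete for the same marginal consumers. With three firms, the consumer can compare one pair of products less carefully than another. This softens competition within that pair and supports unequal prices.

\begin{proposition}\label{prop:three}
Let $n\ge3$, let the prior be log-concave, and let $\bar p>p_L$. There is an inefficient free-learning equilibrium with deterministic, unequal prices. For some admissible cost that is weakly increasing in informativeness, it is an equilibrium at every $\kappa>0$.
\end{proposition}

The construction is in \S\ref{pf:three}. It shows that Theorem \ref{thm:lc} needs symmetry when $n\ge3$. The cost is tailored to the example, and we do not know whether such equilibria survive under strictly convex posterior-separable costs.

\section{Conclusion}

Under a log-concave prior, competition makes nearly free learning efficient in every equilibrium of a duopoly and in every symmetric equilibrium of a larger market. The contrast with the monopoly result of RRS therefore rests neither on binary values nor on the choice of one particular equilibrium. Competition alone is not sufficient, however. When consumers are too sharply divided between two products, price dispersion persists and some of them buy the wrong one. For binary values, this happens exactly when $\omega>\omega^*$.

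\appendix
\section{Omitted Proofs and Derivations}

\subsection{Lemma \ref{lem:char} Proof}\label{pf:char}
\begin{proof}
A firm that charges $s-\varepsilon$ wins outright whenever it would at least tie at $s$. Letting $\varepsilon\downarrow0$ shows that \eqref{eq:F1} holds in equilibrium. Total profit is the expected price paid, which gives \eqref{eq:F2}.

Conversely, \eqref{eq:F1} and \eqref{eq:F2} imply
\[\sum_i\pi_i\ \ge\ \sum_i\E\big[p_iD_i^F(p_i)\big]\ =\ \E\sum_{i\in A}p_i\ \ge\ \E\max_{i\in A}p_i\ \ge\ \sum_i\pi_i ,\]
so equality holds throughout. Thus almost surely at most one firm in $A$ has a positive price, and $p_iD_i^F(p_i)=\pi_i$ almost surely. Since $D_i^F$ is upper semicontinuous, the last equality holds on all of $S_i$. Break ties toward the highest price. Then firm $i$ earns $\pi_i$, and by \eqref{eq:F1} it cannot earn more.
\end{proof}

\subsection{Proposition \ref{prop:limit} Proof}\label{pf:limit}
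\begin{proof}
\emph{Limits.} By compactness we may assume $(F^k,G^k,\pi^k)\to(F,G,\pi)$. For any $F'$ of finite cost,
\[U(F^k,G^k)\ge U(F',G^k)-\kappa_kC(F').\]
Hence $U(F,G)\ge U(F',G)$, and by density $F$ maximizes $U(\cdot,G)$.

Fix $s>\varepsilon>0$ and consider the open set
\[O=\{(x,p_{-i}):x_i-s+\varepsilon>x_j-p_j+\varepsilon/2\ \text{ for all }j\ne i\}.\]
It contains the event defining $D_i^F(s)$, and on it the price $s-\varepsilon$ sells for sure. The portmanteau theorem gives $(s-\varepsilon)D_i^F(s)\le\pi_i$, and \eqref{eq:F1} follows. The function $(x,p)\mapsto\max_{i\in A}p_i$ is bounded and upper semicontinuous, so \eqref{eq:F2} also passes to the limit. By Lemma \ref{lem:char}, the limit is a free-learning equilibrium. The expected value of the product bought is $U+\sum_i\pi_i$, so losses converge.

\emph{Existence.} Fix $\kappa>0$. For $\sigma>0$, replace firm $i$'s sales by the logit share
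\[\frac{e^{(x_i-p_i)/\sigma}}{\sum_je^{(x_j-p_j)/\sigma}},\]
and leave the consumer's objective unchanged. Restrict attention to exchangeable $F$ and a common price distribution. The best-response correspondence has nonempty convex values and a closed graph, because the firms' payoffs and $U$ are continuous and $C$ is convex and lower semicontinuous. It acts on a compact convex set, so it has a fixed point $(F^\sigma,G^\sigma)$ \citep{gl}. Averaging a signal over relabelings preserves $U(\cdot,G^\sigma)$ and does not raise $C$. So $F^\sigma$ is optimal in all of $\cF$.

Let $\sigma\downarrow0$ along a sequence on which strategies and profits converge. The limit $F$ is optimal by lower semicontinuity of $C$. On $O$, the logit share at price $s-\varepsilon$ is at least $(1+ne^{-\varepsilon/(2\sigma)})^{-1}$, so \eqref{eq:F1} follows as above. If $(x^\sigma,p^\sigma)\to(x,p)$, the shares of firms outside $A$ vanish. The share-weighted price therefore has limit superior at most $\max_{i\in A}p_i$. Skorokhod's representation and Fatou's lemma give \eqref{eq:F2}, and Lemma \ref{lem:char} applies.
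\end{proof}

\subsection{Facts About Log-Concave Demand}\label{pf:facts}

We use two known results. Integrating out a variable preserves log-concavity \citep{pr}, and it preserves log-supermodularity \citep{kr}. We also use the elementary fact that $g(s-m)$ is log-supermodular in $(s,m)$ when $g$ is log-concave.

Write $d=d_i^\mu$, which does not depend on $i$, and $D_i=D_i^\mu$. If $n=2$, let $f$ and $Q$ be the density and survival function of $Z_1-Z_2$. Then $f$ is even and $d(s;q)=Q(s-q)$. If $n\ge3$, let $f$ and $\Phi$ be the density and distribution function of $Z_1$. Then
\[d(s;q)=\int f(s-m)\prod_j\Phi(q_j-m)\,dm .\]
In both cases $f$ is bounded and of bounded variation. With $p_L=1$, we have:
\begin{enumerate}[label=(D\arabic*)]
\item $d(\cdot\,;q)$ is log-concave, and Lipschitz uniformly in $q$.
\item If $s\le s'$ and $q\le q'$, then $d(s';q)\,d(s;q')\le d(s';q')\,d(s;q)$.
\item If all rivals charge $s$, then $d=1/n$ at $s$, the hazard rate $-\partial_s\log d$ equals $1$ there, and for $t\ge0$,
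\[n\,d(s-t;s,\dots,s)\ge1+(n-1)\big(1-e^{-t/(n-1)}\big).\]
\end{enumerate}
The first two follow from the formulas for $d$ and the cited results. For (D3), note that $\varphi$ is log-concave; when $n\ge3$ this is because $\max_{j>1}Z_j$ has the log-concave density $(n-1)f\Phi^{n-2}$. Hence $t\mapsto1-d(s-t;s,\dots,s)$ is log-concave. At $t=0$ it equals $(n-1)/n$ and has logarithmic derivative $-1/(n-1)$. The tangent-line bound gives the inequality.

Now take a free-learning equilibrium, a price $a\in S_i$, and $q\in S_{-i}$. The convex function $\Psi_F(\cdot,q)$ lies below the differentiable function $\Psi_\mu(\cdot,q)$ and touches it at $a$. So it has the same derivative there. With \eqref{eq:env} and \eqref{eq:contact}, this gives
\begin{equation}\label{eq:touch}
d_i^F(a;q)=d(a;q),\qquad \int_a^sd_i^F(t;q)\,dt\ \ge\ \int_a^sd(t;q)\,dt\quad(s>a),
\end{equation}
with equality in the second relation if $s\in S_i$. In particular, $sD_i(s)=\pi_i$ on $S_i$.

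Finally, put $\chi=\chi(\Delta)=\int_0^\Delta(1-e^{-t})\,dt=\Delta-1+e^{-\Delta}$. Then $N=\Delta(\Delta-\chi)/\chi$. We have
\[\frac1{N(\Delta)}=\frac1{1-e^{-\Delta}}-\frac1\Delta,\qquad \frac1{\Delta+N(\Delta)}=\frac{\chi}{\Delta^2}=\int_0^1(1-u)e^{-\Delta u}\,du .\]
The first expression has derivative $\Delta^{-2}-(2\sinh(\Delta/2))^{-2}>0$ and tends to $1$ as $\Delta\to\infty$. The second is decreasing. Therefore
\begin{equation}\label{eq:N}
N>1,\qquad N\text{ is decreasing},\qquad\Delta+N(\Delta)\text{ is increasing}.
\end{equation}

\subsection{Lemma \ref{lem:bottom} Proof}\label{pf:bottom}
\begin{proof}
All rivals charge at least $a$, so $d(a;q)\ge1/n$ on $S_{-i}$. If $\pi_i=0$, then $a=0$ and $D_i^F$ vanishes on $(0,\bar p]$. By \eqref{eq:touch}, so does $D_i$, which contradicts its continuity at $0$. So $\pi_i>0$ and $a>0$.

Suppose $a<\bar p$. Let $h(q)$ be the right derivative of $-\log d(\cdot\,;q)$ at $a$. By (D2) and (D3), $0\le h(q)\le1$. By \eqref{eq:touch} and \eqref{eq:F1}, for small $\varepsilon>0$,
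\[\int_0^\varepsilon\big(D_i(a)-D_i(a+t)\big)\,dt\ \ge\ \pi_i\Big(\frac\varepsilon a-\log\Big(1+\frac\varepsilon a\Big)\Big).\]
Divide by $\varepsilon^2/2$ and let $\varepsilon\downarrow0$. Dominated convergence applies by (D1) and yields
\begin{equation}\label{eq:foc}
\E\big[h(q)\,d(a;q)\big]\ge\pi_i/a^2 .
\end{equation}
The left side is at most $D_i(a)=\pi_i/a$, so $a\ge1$.

Let $b=a+\Delta\in S_i$ with $\Delta>0$. Log-concavity of $d$, and convexity of $h\mapsto e^{-h\Delta}$ on $[0,1]$, give
\[d(b;q)\le d(a;q)\,e^{-h(q)\Delta}\le d(a;q)\big(1-h(q)(1-e^{-\Delta})\big).\]
Take expectations and use \eqref{eq:foc} to get $1/b\le1/a-(1-e^{-\Delta})/a^2$. This rearranges to $a\ge N(\Delta)$.
\end{proof}

\subsection{Lemma \ref{lem:top} Proof}\label{pf:top}
\begin{proof}
Put $\Delta=b-a$ and suppose $a\ge N(\Delta)$, so that
\begin{equation}\label{eq:hyp}
a>1\qquad\text{and}\qquad a\chi\ge\Delta(\Delta-\chi).
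\end{equation}
We show that $\int_a^bsD_i^F(s)\,ds>\Delta\pi_i$, contradicting \eqref{eq:F1}. Since $\pi_i=b\,\E\,d(b;q)>0$, it is enough to show that
\begin{equation}\label{eq:goal}
\int_a^bs\,d_i^F(s;q)\,ds>\Delta\,b\,d(b;q)\qquad\text{for each }q\in S_{-i}\text{ with }d(b;q)>0 .
\end{equation}
Fix such a $q$ and define
\[r(t)=\frac{d(b-t;q)}{d(b;q)},\qquad R=r(\Delta)-1,\qquad X=\int_0^\Delta\big(r(t)-1\big)\,dt .\]
The function $r$ is log-concave and nondecreasing. All rivals charge at most $b$, so (D2) and (D3) give
\begin{equation}\label{eq:r}
r(t)-1\ge(n-1)\big(1-e^{-t/(n-1)}\big).
\end{equation}
In particular, $R>0$.

By \eqref{eq:touch}, the function $u(s)=d_i^F(s;q)/d(b;q)-1$ takes values in $[0,R]$ on $[a,b]$ and has integral $X$ there. Among all such functions, $\int_a^bs\,u(s)\,ds$ is smallest for the one equal to $R$ on $[a,a+X/R]$ and to $0$ afterward. Also $\int_a^bs\,ds=\Delta b-\Delta^2/2$. Hence
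\[\frac1{d(b;q)}\int_a^bs\,d_i^F(s;q)\,ds-\Delta b\ \ge\ aX+\frac{X^2}{2R}-\frac{\Delta^2}2 .\]
Thus \eqref{eq:goal} follows from the inequality
\begin{equation}\label{eq:star}
2aX+X^2/R>\Delta^2,
\end{equation}
which no longer involves $F$. We prove it separately for $n=2$ and $n\ge3$.

\medskip
\noindent\emph{Two firms.} Let $w=b-q\ge0$. By (D3), $Q(t)\le e^{-t}/2$ for $t\ge0$. We have $X=I(w)/Q(w)$, where
\[I(w)=\int_0^\Delta\big(Q(w-t)-Q(w)\big)\,dt=\int_0^\Delta(\Delta-v)f(w-v)\,dv .\]
As a convolution of log-concave functions, $I$ is log-concave. Using $Q(-t)=1-Q(t)$,
\[I(0)\ge\frac\chi2,\qquad I\Big(\frac\Delta2\Big)=\Delta\Big(\frac12-Q\Big(\frac\Delta2\Big)\Big)\ge\frac\Delta2\big(1-e^{-\Delta/2}\big)\ge\frac\chi2 .\]
The last step is Jensen's inequality for the concave function $1-e^{-t}$.

Suppose $w\le\Delta/2$. Log-concavity gives $I(w)\ge\chi/2$. Since $Q(w)\le\frac12$, we get $X\ge\chi$. Since $Q(w)^2R\le Q(w)(1-Q(w))\le\frac14$, we get $X^2/R\ge\chi^2$. By \eqref{eq:hyp},
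\[2aX+X^2/R\ \ge\ 2\Delta(\Delta-\chi)+\chi^2\ =\ \Delta^2+(\Delta-\chi)^2\ >\ \Delta^2 .\]

Suppose $w>\Delta/2$. By (D2), $X$ is nondecreasing in $w$. Therefore
\[X\ge\frac{I(\Delta/2)}{Q(\Delta/2)}\ge\Delta\big(e^{\Delta/2}-1\big)>\frac{\Delta^2}2,\]
and \eqref{eq:star} holds because $a>1$.

\medskip
\noindent\emph{Three or more firms.} The right side of \eqref{eq:r} increases in $n$, so
\[r(t)-1\ge2(1-e^{-t/2})\ge1-e^{-t}.\]
Let $\tau=2\log2\approx1.386$.

Suppose $\Delta\le\tau$. Then $X\ge\chi$, so \eqref{eq:hyp} gives $2aX\ge2\Delta(1-e^{-\Delta})$. This exceeds $\Delta^2$, because $2(1-e^{-\Delta})-\Delta$ is concave, zero at $0$, and positive at $\tau$.

Suppose $\Delta=\tau+v$ with $v>0$. Then $r(\tau)\ge2$ and $R\ge1$, and
\[\int_0^\tau(r-1)\,dt\ge c:=2\tau-2\approx0.773 .\]
By log-concavity and Jensen's inequality,
\[\int_\tau^\Delta r\,dt\ \ge\ v\sqrt{r(\tau)r(\Delta)}\ \ge\ v\sqrt{2(1+R)}\ \ge\ v\big(1+\sqrt R\big).\]
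So $X\ge c+v\sqrt R$. Since $c<1\le R$, we have $\sqrt R+c/\sqrt R\ge1+c$. Using $a>1$,
\[2aX+X^2/R\ \ge\ 2ac+2v\Big(\sqrt R+\frac c{\sqrt R}\Big)+v^2\ \ge\ \Delta^2+\big[\,2ac+2(\tau-1)v-\tau^2\,\big].\]
It remains to check that the bracket is positive. Note that $\tau^2<1.93$. If $\Delta\le2$, then $a\ge N(2)=2\tanh1>\frac32$, so $2ac>2.3$. If $\Delta>2$, then $v>0.6$, so $2ac+2(\tau-1)v>1.54+0.46=2$.
\end{proof}

\subsection{Proposition \ref{prop:lcfree} Proof}\label{pf:lcfree}
\begin{proof}
Normalize $p_L=1$. In a symmetric equilibrium, one firm's support contains both the lowest price $a$ and the highest price $b$. Lemmas \ref{lem:bottom} and \ref{lem:top} then force $a=b$.

Now let $n=2$ and drop symmetry. Let $[a_i,b_i]$ be the convex hull of $S_i$, put $\Delta_i=b_i-a_i$, and label the firms so that $a_1\le a_2$. By Lemma \ref{lem:bottom}, $\pi_1>0$ and $a_1>0$. Firm $2$ sells with positive probability at the price $a_1$, because $x_2-x_1$ has mean zero. So $\pi_2>0$ as well.

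\emph{The firms do not both randomize.} Otherwise $a_1\ge N(\Delta_1)$ by Lemma \ref{lem:bottom}. Let $j$ be a firm with the highest price. We use \eqref{eq:N}. If $\Delta_j\ge\Delta_1$, then $a_j\ge a_1\ge N(\Delta_1)\ge N(\Delta_j)$. If $\Delta_j<\Delta_1$, then
\[b_j\ge b_1\ge\Delta_1+N(\Delta_1)\ge\Delta_j+N(\Delta_j).\]
Either way $a_j\ge N(\Delta_j)$, contrary to Lemma \ref{lem:top}.

\emph{Neither firm randomizes.} Suppose firm $i$ randomizes against a deterministic price. Then $D_i$ is log-concave and equals the strictly log-convex function $\pi_i/s$ at $a_i$ and at $b_i$. So it exceeds $\pi_i/s$ between them. But \eqref{eq:touch} and \eqref{eq:F1} give $\int_{a_i}^{b_i}D_i\,ds\le\int_{a_i}^{b_i}(\pi_i/s)\,ds$, a contradiction.

\emph{The two prices are equal.} Suppose $p_1<p_2$, so that the market shares satisfy $\theta_1\ge\frac12\ge\theta_2$. Fix $0<t<(p_2-p_1)/2$, and let $m$ be the probability under $F$ that $x_1-x_2\in(p_1-p_2,\ p_1-p_2+t)$. Raising $p_1$ by $t$ loses demand $m$, and cutting $p_2$ by $t$ gains at least $m$. By \eqref{eq:F1},
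\[\frac{t\theta_1}{p_1+t}\le m\le\frac{t\theta_2}{p_2-t},\]
which is impossible.

\emph{Bounds on the common price, for any $n$.} The lower bound is part of Lemma \ref{lem:bottom}. Each firm earns $p^*/n$. Combine \eqref{eq:F1}, \eqref{eq:env} and \eqref{eq:contact} with $\Psi_F(s,q)\ge\E Z_1-s$ to get
\[\frac{p^*}n\log n\ \ge\ \int_{p^*/n}^{p^*}D_1^F(s)\,ds\ \ge\ \E Z_1-\frac{p^*}n-\E\max_iZ_i+p^* .\]
This says $p^*\le p_H$.
\end{proof}

\subsection{Proposition \ref{prop:binfree} Proof}\label{pf:binfree}

Let $y=x_1-x_2\in[-1,1]$. We first record a bound that is used twice.

\begin{lemma}\label{lem:common}
Let $n=2$, $Z\in[0,1]^2$ and $\bar p\ge3$. If both firms charge the deterministic price $b$ in a free-learning equilibrium, then $b\le2$ and $\E(Z_1-Z_2)^+\le\log\frac32$.
\end{lemma}
\begin{proof}
Some firm, say firm $1$, earns at most $b/2$. If $b>1$, the price $b-1$ captures the whole market, so $b\le2$. Applying \eqref{eq:F1} at $b+t$ gives $\Prob(y\ge t)\le b/(2(b+t))$ for $t\in(0,1]$. By \eqref{eq:contact},
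\[\E(Z_1-Z_2)^+=\E y^+\le\int_0^1\frac{b\,dt}{2(b+t)}\le\int_0^1\frac{dt}{2+t}=\log\tfrac32 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:binfree}]
We drop the superscript from $D_i^F$ in this proof. Let $T=\{p_1-p_2:p_1\in S_1,\ p_2\in S_2\}$, $J_F(t)=\E(y-t)^+$ and $J(t)=\E(Z_1-Z_2-t)^+$. Then $J_F\le J$, and \eqref{eq:contact} says $J_F=J$ on $T$. Since $J_F$ is convex and $J(t)=\omega(1-t)$ on $[0,1]$, we have two facts.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $T$ meets $(0,1)$, then $J_F=J$ on $[0,1]$. So $y$ has mass $\omega$ at $1$ and no mass in $(0,1)$. The mirror statement holds for $(-1,0)$.
\item If $T$ meets $[0,1)$, then $\Prob(y>0)\ge J_F(0)=\omega$.
\end{enumerate}

Both profits are positive. To see this, suppose $\pi_1=0$. As $\Prob(y\ge0)>0$, firm $2$ must charge $0$. Then $\pi_2=0$, and likewise firm $1$ charges $0$. But then (b) gives firm $1$ a profitable positive price. It follows that $S_i\subset[\pi_i,\bar p]$ and, by Lemma \ref{lem:char}, that ties have probability zero.

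\bigskip
\noindent\textbf{Case I: $T$ misses $(-1,0)$ or misses $(0,1)$.} We show that (i) holds. Relabel so that $T$ misses $(-1,0)$, and let $b=\max S_2$. Then $S_1$ misses $(b-1,b)$. Since $\pi_1>0$, we have $S_1\subset[0,b+1]$. Also $G_1\{b+1\}=0$, because every sale at that price would be a tie.

\smallskip
\noindent\emph{Step 1: $G_2$ has an atom at $b$, and $b<\bar p$.} Suppose there is no atom. Then $S_2$ accumulates at $b$ from below, so $S_1$ misses $(b-1-\varepsilon,b)$ for some $\varepsilon>0$. Moreover $D_1(s)\le G_2[s-1,b]\to0$ as $s\uparrow b+1$. Shrinking $\varepsilon$, we get $S_1\subset[0,b+1-\varepsilon]$.

At a price $s\in(b-\varepsilon,b)$, firm $2$ can therefore sell only when $p_1\in[b,b+1-\varepsilon]$, and then $p_1-s\in(0,1)$. It does sell at some such $s\in S_2$, so (a) applies and $D_2$ is constant on $(b-\varepsilon,b)$. This contradicts equal profits at the infinitely many points of $S_2$ in that interval.

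So $G_2\{b\}>0$. As there are no ties, (a) and (b) give
\begin{equation}\label{eq:D2b}
D_2(b)=\int_{[b,b+1)}\Prob(y\le p_1-b)\,dG_1(p_1)\le(1-\omega)\,G_1[b,\bar p].
\end{equation}
If $b>1$, the price $b-1$ sells with probability at least $G_1[b,\bar p]$. Hence $b-1\le(1-\omega)b$, and $b\le1/\omega<\bar p$.

\smallskip
\noindent\emph{Step 2: $G_1$ has an atom at $b$, and $\Prob(y=0)=0$.} For small $t>0$, \eqref{eq:F1}, \eqref{eq:D2b} and (a) give
\begin{equation}\label{eq:raise}
\frac{\pi_2t}{b(b+t)}\le D_2(b)-D_2(b+t)\le G_1[b,b+t)\cdot\Prob(-t<y\le0).
\end{equation}
So $b\in S_1$. Suppose $\Prob(y=0)>0$. Then $G_1\{b\}=0$, as there are no ties. Also $D_1$ jumps down just after $b$, so $S_1$ misses $(b,b+t)$ for small $t$. This contradicts \eqref{eq:raise}, so $\Prob(y=0)=0$. Next, \eqref{eq:F1} gives
\[G_2\{b\}\,\Prob(-t\le y<0)\le D_1(b-t)-D_1(b)=O(t).\]
By \eqref{eq:raise}, $G_1[b,b+t)$ stays bounded away from zero. Hence $G_1\{b\}>0$.

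\smallskip
\noindent\emph{Step 3: $T$ misses $(0,1)$.} Otherwise, by (a) and Step 2, the only mass of $y$ in $[0,1]$ is an atom $\omega$ at $1$. We claim that $G_2[b-1,b-1+t)=0$ for small $t$. If $b\le1$, this holds because $S_2\subset[\pi_2,\bar p]$. If $b>1$, it holds because an atom at $b-1$ would create a tie and $D_2$ jumps down just after $b-1$. But then
\[D_1(b)-D_1(b+t)=\omega\,G_2[b-1,b-1+t)=0,\]
so firm $1$ gains by raising its price.

\smallskip
\noindent\emph{Step 4: Both firms charge $b$.} Now $T\cap(-1,1)=\{0\}$. The point $b+1$ is not in $S_1$, since it would be isolated and hence an atom. So both supports lie in $[0,b-1]\cup\{b\}$, and the firms again play symmetric roles.

Let $g_i=G_i\{b\}$ and $\theta=\Prob(y>0)$. Then $\pi_1=b\theta g_2$ and $\pi_2=b(1-\theta)g_1$. Apply \eqref{eq:F1} to firm $1$ at $b+t$ and to firm $2$ at $b-t$:
\[\Prob(0<y<t)\ge\frac{\theta t}{b+t},\qquad g_1\Prob(0<y\le t)+v(t)\le\frac{g_1(1-\theta)t}{b-t},\]
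where $v(t)=\int_{[0,b-1]}\Prob(y\le p_1-b+t)\,dG_1(p_1)$. Thus $\theta\le\frac12$, and exchanging the firms gives $\theta=\frac12$. It follows that
\begin{equation}\label{eq:slopes}
\Prob(0<y\le t)=\frac t{2b}+o(t),\qquad v(t)=o(t).
\end{equation}
The deviation to $b-1$ shows that $b\le2$.

Suppose some firm, say firm $1$, has a price $c\le b-1$ in its support. All such low prices lie in $(0,1]$, so any two differ by less than $1$. If firm $2$ also has one, then all low prices of both firms equal $c$. If it has none, then $D_1=1$ on $[0,b-1]$, so firm $1$'s only low price is $c=b-1$. In both cases $G_1\{c\}>0$, and $G_2$ has mass $g'\ge0$ at $c$ and $g_2$ at $b$. By \eqref{eq:slopes},
\[D_1(c)-D_1(c+t)=g'\,\Prob(0<y<t)+g_2\,\Prob(y<c-b+t)\le\frac{g't}{2b}+o(t).\]
But \eqref{eq:F1} requires the left side to be at least $(g_2+g'/2)\,t/(c+t)$. This is impossible for small $t$. So both firms charge $b$, and Lemma \ref{lem:common} gives (i).

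\bigskip
\noindent\textbf{Case II: $T$ meets both intervals.} By (a), $y$ has the law of $Z_1-Z_2$. Being its conditional expectation, $y$ equals $Z_1-Z_2$ almost surely. Write $\bar H(s)=H[s,\infty)$. Either firm's demand against a price distribution $H$ is
\[D(s;H)=\omega\bar H(s-1)+\gamma\bar H(s)+\omega\bar H(s+1).\]
By symmetry, $\int D(s;H)\,dH(s)\ge\frac12$, with equality only if $H$ is atomless.

\smallskip
\noindent\emph{Step 5: Each $G_i$ is atomless and is a best response to itself.} Let $k_i=\int s^{-1}dG_i(s)$. Market shares sum to one, so $\pi_1k_1+\pi_2k_2=1$. Integrate each firm's inequality \eqref{eq:F1}, divided by $s$, against its \emph{rival's} distribution:
\[\tfrac12\le\int D(s;G_1)\,dG_1\le\pi_2k_1,\qquad\tfrac12\le\int D(s;G_2)\,dG_2\le\pi_1k_2 .\]
Multiplying gives $\frac14\le(\pi_1k_1)(\pi_2k_2)\le\frac14$. So all these inequalities are equalities, which proves the claim.

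\smallskip
Let $H$ be either $G_i$, let $[a,b]$ be the convex hull of its support, and write $D=D(\cdot\,;H)$. For some $\pi>0$, the slack $\ell(s)=\pi/s-D(s)$ is nonnegative on $(0,\bar p]$ and zero on the support. For positive $s\in[b-2,a+1]$ we have $\bar H(s-1)=1$ and $\bar H(s+2)=0$. Hence
\begin{equation}\label{eq:K}
K(s):=\omega\,\ell(s+1)-\gamma\,\ell(s)=\pi\Big(\frac\omega{s+1}-\frac\gamma s\Big)-(\omega^2-\gamma^2)\bar H(s)+\gamma\omega .
\end{equation}

\smallskip
\noindent\emph{Step 6: If $\omega\le\omega^*$, then $b-a\le1$.} Suppose $b-a>1$. We have $D(b)=\omega\bar H(b-1)$ and $D(b-1)\ge(1-\omega)\bar H(b-1)$. Since $b-1$ earns no more than $b$, we get $b\le(1-\omega)/\gamma$. So $a<b-1\le\omega/\gamma$.

Put $u=\bar H(a+1)$. Then $D(a)=1-\omega+\omega u$ and $D(a+1)\ge\omega+\gamma u$. Since $a+1$ earns no more than $a$,
\[a\ \ge\ \frac{\omega(1-u)+(1-\omega)u}{\gamma(1-u)+\omega u}\ \ge\ \min\Big\{\frac\omega\gamma,\ \frac{1-\omega}\omega\Big\}.\]
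Therefore $(1-\omega)/\omega\le a<\omega/\gamma$, which forces $\omega>\gamma$. As $\omega<0.41$, we also get
\[b-a\le\frac{0.59}{0.18}-\frac{0.59}{0.41}<2 .\]
So \eqref{eq:K} holds on $[a,b-1]$. For $s<\omega/\gamma$,
\[\Big(\frac s{s+1}\Big)^2<\Big(\frac\omega{1-\omega}\Big)^2\le\frac\gamma\omega,\]
where the last inequality is equivalent to $\omega\le\omega^*$. Thus the first term on the right of \eqref{eq:K} is strictly increasing on $[a,b-1]$. The second is nondecreasing, as $\omega>\gamma$. But $K(a)=\omega\ell(a+1)\ge0$ and $K(b-1)=-\gamma\ell(b-1)\le0$, a contradiction.

\smallskip
\noindent\emph{Step 7: If $b-a\le1$, then $[a,b]=[\omega/\gamma,\ \omega/\gamma+1]$ and $\omega\le\omega^*$.} Here $D(a)=1-\omega$ and $D(b)=\omega$, so $\pi=a(1-\omega)=b\omega$. Since $D(b-2)=1$, we have $b-2\le b\omega$, so $b<4$ and $a+1<\bar p$. Since $D(a+1)=\omega$, we have $a+1\le b$. Thus $b=a+1$ and $a=\omega/\gamma$.

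As $H$ is atomless, there are prices $s\uparrow a$ with $s+1$ in its support. At those prices $K(s)\le0=K(a)$. Since $\bar H=1$ below $a$, \eqref{eq:K} shows that the left derivative of $K$ at $a$ is $\pi(\gamma/a^2-\omega/b^2)$. It must be nonnegative, which means $\omega^3\le\gamma(1-\omega)^2$. Steps 5--7 prove (ii).

\bigskip
\noindent\textbf{Efficiency.} Outcome (i) is efficient by \eqref{eq:contact}. Outcome (ii) is efficient when $\omega\le\omega^*$, because $|p_1-p_2|<1$ almost surely and the consumer knows $Z_1-Z_2$.

When $\omega>\omega^*>\log\frac32$, outcome (i) is impossible. Writing $[a_i,b_i]$ for the convex hull of $S_i$, (ii) gives $(b_1-a_2)+(b_2-a_1)>2$. So with positive probability one price exceeds the other by more than $1$, and the consumer buys the cheaper product. Conditional on that event, the dearer product is strictly better with probability $\omega$. The loss is therefore positive.
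\end{proof}

\subsection{Proposition \ref{prop:density} Proof}\label{pf:density}
\begin{proof}
By Proposition \ref{prop:limit}, it suffices to show that no free-learning equilibrium is efficient. In such an equilibrium the purchase would almost surely maximize both $Z_i-p_i$, by \eqref{eq:contact}, and $Z_i$. The difference $Z_1-Z_2$ is independent of prices and has positive density near zero, so $p_1=p_2$ almost surely. The two prices are independent, so they equal one deterministic price. Lemma \ref{lem:common} then gives $\E|Z_1-Z_2|\le2\log\frac32$, contrary to the hypothesis.
\end{proof}

\subsection{Proposition \ref{prop:three} Proof}\label{pf:three}
\begin{proof}
Normalize $p_L=1$ and take a small $\delta>0$. Firms $1,\dots,n-1$ charge $p$, and firm $n$ charges $p-\delta$. Let $d_i$ and $h_i$ be firm $i$'s full-information demand and hazard rate at these prices, and put
\[\beta=\int f(m+p_1)f(m+p_2)\prod_{k>2}\Phi(m+p_k)\,dm .\]
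These quantities depend only on $\delta$, and they are continuous in it. At $\delta=0$ we have $d_i=1/n$, $h_i=1$ and $\beta>0$. By (D2), $h_n\le1\le h_1$. Choose
\[p=\delta+\frac1{h_n}>1,\qquad\varepsilon=\frac{d_1(h_1-1/p)}{(n-2)\beta}>0 .\]
Then $p\to1$ and $\varepsilon\to0$ as $\delta\downarrow0$.

\emph{The signal.} Let $u_i=Z_i-p_i$. For $i<n$, let $B_i$ be the event that $u_i$ is the largest and $u_n$ is not the second largest. On $B_i$, with probability $\varepsilon$, the signal reveals only that $B_i$ occurred. Otherwise it reveals $Z$. Call the resulting law $F$. The consumer always identifies her best purchase, so $F$ is optimal when learning is free. There are no ties, so \eqref{eq:F2} holds with $\pi_i=p_id_i$. It remains to verify \eqref{eq:F1}.

\emph{Small deviations.} At the posterior $\E[Z\mid B_i]$, firm $i$ beats every rival by a margin of at least some $m_0>0$, uniformly for small $\delta$. So pooled consumers do not react when a firm changes its price by $t$ with $|t|<m_0$.

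Consider the consumers in $\bigcup_jB_j$ who would react under full information to such a change by firm $i$. Their mass is $(n-2)\beta|t|+O(t^2)$ if $i<n$, and $O(t^2)$ if $i=n$. There are two reasons. First, three of the $u_j$ lie within $|t|$ of each other with probability $O(t^2)$. Second, the integral defining $\beta$ is Lipschitz in $p_1$ and $p_2$, because $f$ is bounded and of bounded variation. The constants are uniform in $\delta$.

By (D1) and the choice of $p$ and $\varepsilon$, there is a constant $c_0$ such that, for every $i$,
\[D_i^F(p_i+t)\le d_i\Big[e^{-h_it}+\Big(h_i-\frac1{p_i}\Big)t+c_0\varepsilon t^2\Big].\]
The right side is at most $p_id_i/(p_i+t)$ provided that
\[e^{-h_it}-1+h_it+c_0\varepsilon t^2\le\frac{t^2}{p_i(p_i+t)} .\]
After division by $t^2$, the two sides tend to $\frac12$ and $1$ as $(t,\delta)\to(0,0)$. So there is a fixed $t_0\in(0,m_0)$ such that the inequality holds for $|t|\le t_0$ and all small $\delta$.

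\emph{Large deviations.} When all rivals charge $1$, the full-information profit from a price $s$ is at most $se^{1-s}/n$, by (D1) and (D3). This is bounded strictly below $1/n$ on $\{|s-1|\ge t_0/2\}$. As $\delta\downarrow0$, each $D_i^F$ converges uniformly to that full-information demand, and $\pi_i\to1/n$. So \eqref{eq:F1} holds for small $\delta$.

\emph{The loss and the cost.} With positive probability, $Z_n$ falls short of the highest value by less than $\delta$, and the consumer buys from firm $n$. So the equilibrium is inefficient. Finally, define
\[C(F')=\sup_\psi\Big[\int\psi\,dF'-\max_\rho\int\psi\,dF^\rho\Big],\]
where $\psi$ ranges over convex $1$-Lipschitz functions and $F^\rho$ ranges over the relabelings of $F$. This cost is finite, nonnegative, convex, lower semicontinuous, symmetric, and weakly increasing in informativeness. Since $C(F)=0$ and $F$ attains the full-information payoff, $F$ is optimal at every $\kappa>0$.
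\end{proof}

\end{document}
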